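# CHARACTERISTIC POLYHEDRA WITHOUT COMPLETION: A PROOF BY VALUATION IDEALS

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

Consider a regular local ring $(R,M,k)$ with completion $\hat R$ and regular system of parameters (r.s.p.) $(y,u_1,\dots,u_d)=(y,\mathbf u)$, and an element
$$f\in M,\qquad f\notin(u_1,\dots,u_d).$$
Call $t\in\hat R$ a *formal coordinate* if $(t,\mathbf u)$ is a r.s.p. of $\hat R$. Each formal coordinate gives a polyhedron $\Delta(f;\mathbf u;t)\subseteq\mathbb R^d_{\ge0}$. Hironaka [H] proved that one of these is contained in all the others; it is the characteristic polyhedron $\Delta(f;\mathbf u)$. Cossart and Piltant ([CP1], theorem II.3) proved that, when $R$ is a G-ring,
$$\Delta(f;\mathbf u;z)=\Delta(f;\mathbf u)\quad\text{for some r.s.p. }(z,\mathbf u)\text{ of }R\text{ itself.}\tag{0.1}$$
This note gives a short proof of (0.1), stated below as theorem **II.3**. There is no restriction on the dimension, the characteristic or the residue field.

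The proof in [CP1] improves a coordinate $y\in R$ repeatedly. The case $\Delta(f;\mathbf u)=\varnothing$ is treated first. Each step then forms the graded algebra attached to a face of the current polyhedron, in one of two cases, and checks that a localization of it is a G-ring. Hironaka's vertex preparation allows the empty case to be applied there, and the solution is lifted to $R$ with control on the other faces. A numerical invariant shows that the process stops. Cossart and Schober [CS] adapt this method to ideals and several variables $y$, under additional hypotheses, and Schober [S] applies their results to pairs. We know of no other method for (0.1), and we do not treat these extensions.

Here $z$ is chosen in one step. Take Hironaka's formal coordinate $t$. Each inequality defining its polyhedron gives a valuation $v_j$ of $\hat R$ which is monomial in $(t,\mathbf u)$. Restrict these valuations to $R$ and put
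$$J:=\{g\in M\ :\ v_j(g)\ge v_j(t)\text{ for all }j\}.\tag{0.2}$$
Then $t\in J\hat R$, since otherwise $t$ would give a nonzero nilpotent in a reduced ring. So $J$ contains an element $z$ completing $\mathbf u$ to a r.s.p., and any such element satisfies (0.1). No coordinate change is iterated and nothing is lifted from a graded algebra. The empty polyhedron needs no separate argument, and the G-ring property is used for $R$ only.

Beyond textbook algebra, the only input is the statement of Hironaka's theorem, which is also the starting point of [CP1]. It holds in every regular local ring, whereas (0.1) does not (example **II.6**).

Several ideas come from earlier work. Treating the defining inequalities through monomial valuations, and using the hypothesis on $R$ through reducedness, are both taken from [CP1]. The filtration of $\hat R$ by extended valuation ideals is studied by Teissier [T] and by Herrera Govantes, Olalla Acosta, Spivakovsky and Teissier [HOST], for valuations centered at $M$. Epstein and Hochster [EH] prove base change for closure operations by extending finitely many valuation ideals and intersecting them. Lemma **II.2** is an instance of the classical principle that the ideals of a filtration with reduced graded ring are integrally closed. For another link between integral dependence and Hironaka's polyhedron, see [BBE].

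## I POLYHEDRA AND MONOMIAL VALUATIONS

This section contains the definitions and the standard translation of linear inequalities into valuations. The ring $R$ is any regular local ring. We write $\operatorname{ord}g$ for the order of the image of $g$ in the discrete valuation ring $\hat R/(\mathbf u)$, and we put $m:=\operatorname{ord}f\ge1$. Thus $t$ is a formal coordinate if and only if $\operatorname{ord}t=1$. If moreover $t\in R$, then $(t,\mathbf u)$ is a r.s.p. of $R$.

In a regular local ring with a given r.s.p., every element is a finite sum of distinct monomials in the parameters with unit coefficients ([CP2], proposition 2.1). Such a sum is called an *expansion*. Let $t$ be a formal coordinate, and expand
$$f=\sum_{(\mathbf a,b)\in E}C_{\mathbf a,b}\,t^b\mathbf u^{\mathbf a},\qquad E\subset\mathbb N^d\times\mathbb N\text{ finite},\quad C_{\mathbf a,b}\in\hat R^\times.\tag{1.1}$$
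The least $b$ with $(\mathbf 0,b)\in E$ is $m$. Collecting the terms with $b\ge m$ therefore gives
$$f=\gamma t^m+\sum_{(\mathbf a,b)\in E,\ b<m}C_{\mathbf a,b}\,t^b\mathbf u^{\mathbf a},\qquad\gamma\in\hat R^\times.\tag{1.2}$$

**I.1 DEFINITION.** *The polyhedron $\Delta(f;\mathbf u;t)$ is the convex hull of the union of the sets*
$$\frac{\mathbf a}{m-b}+\mathbb R^d_{\ge0},\qquad(\mathbf a,b)\in E,\ b<m.$$
*The characteristic polyhedron $\Delta(f;\mathbf u)$ is the intersection of the $\Delta(f;\mathbf u;t)$ over all formal coordinates $t$.*

The polyhedron $\Delta(f;\mathbf u;t)$ is rational and stable under adding $\mathbb R^d_{\ge0}$. It is therefore a finite intersection of sets
$$H(\mathbf w,q):=\{\mathbf x\in\mathbb R^d_{\ge0}:\mathbf w\cdot\mathbf x\ge q\},\qquad\mathbf w\in\mathbb N^d,\quad q\in\mathbb N,\ q\ge1.\tag{1.3}$$
The whole orthant is the intersection of the empty family, and the empty polyhedron is $H(\mathbf 0,1)$.

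**I.2 DEFINITION.** *Fix $(\mathbf w,q)$ as in (1.3) and a formal coordinate $t$. The weight of $t^b\mathbf u^{\mathbf a}$ is $qb+\mathbf w\cdot\mathbf a$. For $n\in\mathbb N$, let $I_n(t)$ be the ideal of $\hat R$ generated by the monomials of weight at least $n$. For $g\in\hat R$, put*
$$v(g):=\sup\{n:g\in I_n(t)\}.$$

**I.3 PROPOSITION.**

*(i) The function $v$ is a valuation. For $g\ne0$, $v(g)$ is the least weight occurring in any given expansion of $g$.*

*(ii) $\Delta(f;\mathbf u;t)\subseteq H(\mathbf w,q)$ if and only if $f\in I_{mq}(t)$.*

*Proof.* For any r.s.p. $(x_0,\dots,x_d)$ of a regular local ring we have
$$x_0^{a_0}\cdots x_d^{a_d}\notin(x_0^{a_0+1},\dots,x_d^{a_d+1}).\tag{1.4}$$
Indeed, systems of parameters are regular sequences, so $x_0$ is not a zero divisor modulo $(x_1^{a_1+1},\dots,x_d^{a_d+1})$. In a relation contradicting (1.4) we could thus cancel $x_0^{a_0}$ and then reduce modulo $x_0$. Repeating this would give $1=0$ in the residue field.

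Order the monomials in $(t,\mathbf u)$ by weight, breaking ties lexicographically. This total order is compatible with multiplication, and a monomial larger than $\mu$ does not divide $\mu$. By (1.4), $\mu$ is not in the ideal generated by the larger monomials. Consequently, if
$$g=(\text{unit})\cdot\mu+(\text{an }\hat R\text{-linear combination of monomials larger than }\mu),$$
then $v(g)$ is the weight of $\mu$. Every expansion of a nonzero element has this shape. The product of two such expressions, for $\mu$ and $\mu'$, has this shape for $\mu\mu'$. Hence $v(gg')=v(g)+v(g')$. The inequality for sums is clear, which proves (i).

By (i), $f\in I_{mq}(t)$ means that $\mathbf w\cdot\mathbf a\ge(m-b)q$ for all $(\mathbf a,b)\in E$. This is automatic for $b\ge m$, and for $b<m$ it says that $\mathbf a/(m-b)\in H(\mathbf w,q)$. This proves (ii). $\square$

By (ii), the polyhedron does not depend on the chosen expansion. In particular, for $t\in R$ it may be computed in $R$ or in $\hat R$.

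We quote Hironaka's theorem ([H], theorem (4.8)) in the form used in [CP1].

**I.4 PROPOSITION (Hironaka).** *Some formal coordinate $t\in\hat R$ satisfies $\Delta(f;\mathbf u;t)=\Delta(f;\mathbf u)$.*

## II DESCENDING A FORMAL COORDINATE

The formal fibers of a G-ring are geometrically regular by definition. So if $R$ is a G-ring, $K\otimes_R\hat R$ is regular, hence reduced, for every prime $P$ of $R$ and every finite extension $K$ of $\kappa(P)$. An algebra over a field which is reduced after every finite field extension is reduced after every field extension ([EGAIV], (4.6.1)). Therefore
$$K\otimes_R\hat R\ \text{ is reduced for every homomorphism from }R\text{ to a field }K.\tag{2.1}$$
This is the only property of G-rings used in proving the theorem.

**II.1 LEMMA.** *Assume (2.1). Let $v$ be a valuation with values in $\mathbb N$ on $R\setminus\{0\}$, and let $P_n:=\{g\in R:v(g)\ge n\}$. Then the graded ring $\bigoplus_{n\ge0}P_n\hat R/P_{n+1}\hat R$ is reduced.*

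*Proof.* Since $v$ is a valuation, the $R$-algebra $G:=\bigoplus_{n\ge0}P_n/P_{n+1}$ is a domain. Let $K$ be its field of fractions. Since $\hat R$ is flat over $R$,
$$\bigoplus_{n\ge0}P_n\hat R/P_{n+1}\hat R\ \simeq\ G\otimes_R\hat R\ \subseteq\ K\otimes_R\hat R,$$
and the last ring is reduced by (2.1). $\square$

**II.2 LEMMA.** *Assume (2.1). Let $t$ be a formal coordinate with $\Delta(f;\mathbf u;t)\subseteq H(\mathbf w,q)$, and let $P_n:=I_n(t)\cap R$. Then $t\in P_q\hat R$.*

*Proof.* By proposition **I.3**(i), lemma **II.1** applies to the ideals $P_n$. The elements $f$ and $\mathbf u^{\mathbf a}$ belong to $R$, so the hypothesis and proposition **I.3**(ii) give
$$f\in P_{mq},\qquad\mathbf u^{\mathbf a}\in P_{(m-b)q}\quad\text{for }(\mathbf a,b)\in E,\ b<m.$$
Suppose that $t\in P_r\hat R$ with $0\le r<q$; this is true for $r=0$. Then (1.2) gives
$$t^m=\gamma^{-1}\Big(f-\sum_{b<m}C_{\mathbf a,b}\,t^b\mathbf u^{\mathbf a}\Big)\ \in\ \sum_{b=0}^{m-1}P_{br+(m-b)q}\hat R\ \subseteq\ P_{mr+1}\hat R.$$
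So the class of $t$ in $P_r\hat R/P_{r+1}\hat R$ has $m$-th power zero. By lemma **II.1** this class is zero, that is, $t\in P_{r+1}\hat R$. The lemma follows by induction on $r$. $\square$

**II.3 THEOREM (Cossart–Piltant).** *Let $R$ be a regular local G-ring, or more generally a regular local ring satisfying (2.1). Let $(y,\mathbf u)$ be a r.s.p. of $R$ and let $f\in M\setminus(\mathbf u)$. Then $R$ has a r.s.p. $(z,\mathbf u)$ with*
$$\Delta(f;\mathbf u;z)=\Delta(f;\mathbf u).$$

*Proof.* Take $t$ as in proposition **I.4** and write
$$\Delta(f;\mathbf u;t)=\bigcap_{j=1}^sH(\mathbf w_j,q_j),\qquad s\ge0.$$
Let $v_j$ be the valuation attached to $(\mathbf w_j,q_j)$ and $t$, and put
$$Q_j:=\{g\in R:v_j(g)\ge q_j\},\qquad J:=M\cap Q_1\cap\dots\cap Q_s.\tag{2.2}$$
Flat extension commutes with finite intersections of ideals ([M], theorem 7.4). So lemma **II.2** gives
$$t\in M\hat R\cap Q_1\hat R\cap\dots\cap Q_s\hat R=J\hat R.$$
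Since $\operatorname{ord}t=1$ and $J\subseteq M$, there is some $z\in J$ with $\operatorname{ord}z=1$. Take any such $z$. Then $(z,\mathbf u)$ is a r.s.p. of $R$.

Fix $j$ and use the notation of definition **I.2** for $(\mathbf w,q)=(\mathbf w_j,q_j)$. We have
$$I_q(t)=(t)+\mathfrak a,\qquad I_q(z)=(z)+\mathfrak a,\qquad\text{where }\ \mathfrak a:=(\mathbf u^{\mathbf a}:\mathbf w\cdot\mathbf a\ge q)\hat R\subseteq(\mathbf u)\hat R.$$
As $z\in Q_j\subseteq I_q(t)$, we can write $z\equiv\varepsilon t\pmod{\mathfrak a}$ with $\varepsilon\in\hat R$. Here $\varepsilon$ is a unit, because $\operatorname{ord}z=\operatorname{ord}t=1$. Hence $t\in I_q(z)$, and so $I_n(t)\subseteq I_n(z)$ for every $n$. Proposition **I.3**(ii), applied first to $t$ and then to $z$, gives
$$f\in I_{mq}(t)\subseteq I_{mq}(z),\qquad\text{whence}\qquad\Delta(f;\mathbf u;z)\subseteq H(\mathbf w_j,q_j).$$
This holds for every $j$, so $\Delta(f;\mathbf u;z)\subseteq\Delta(f;\mathbf u;t)=\Delta(f;\mathbf u)$. The opposite inclusion holds by definition **I.1**. $\square$

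*Note.* Hironaka's theorem served only to select $t$. Without it, the same proof shows that for *every* formal coordinate $t$ there is a r.s.p. $(z,\mathbf u)$ of $R$ with $\Delta(f;\mathbf u;z)\subseteq\Delta(f;\mathbf u;t)$.

Since any element of $J$ of order one will do, the monic version ([CP1], corollary II.4) follows without running the proof again.

**II.4 COROLLARY.** *Let $(S,N)$ be a regular local G-ring with r.s.p. $\mathbf u$, let $R=S[y]_{(N,y)}$, and let $f=y^m+f_1y^{m-1}+\dots+f_m$ with all $f_i\in N$. Then $\Delta(f;\mathbf u;y-\phi)=\Delta(f;\mathbf u)$ for some $\phi\in N$.*

*Proof.* The ring $R$ is a G-ring, being essentially of finite type over one ([EGAIV], (7.4.4)). Let $J$ be the ideal (2.2). It contains $f$, because $v_j(f)\ge mq_j$ for all $j$.

The ring $S[y]/(f)$ is finite over $S$ with closed fiber $k[y]/(y^m)$, so it is local and equals $R/(f)$. Thus $R/J$ is a finite $S$-module. We have seen that $J+NR=M$, so $S\to R/J$ is surjective by Nakayama's lemma. Choose $\phi\in S$ with $y-\phi\in J$. Then $\phi\in M\cap S=N$ and $\operatorname{ord}(y-\phi)=1$. So we may take $z=y-\phi$ in the proof of the theorem. $\square$

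The first example, of a kind familiar from [CS], shows the ideal $J$ for a polyhedron defined by a noncompact face.

**II.5 EXAMPLE.** *Let $R=\mathbb F_2[y,u_1,u_2]_{(y,u_1,u_2)}$ and $f=y^2+y^4+u_1^4+u_2^7$.*

The formal coordinate $t=y+\sum_{i\ge1}u_1^{2^i}$ satisfies $t+t^2=y+y^2+u_1^2$. Hence
$$f=(1+t)^2t^2+u_2^7,\qquad\Delta(f;\mathbf u;t)=H\big((0,2),7\big).$$
This is the characteristic polyhedron: $f-u_2^7$ is a square, so $u_2^7$ occurs in the power series of $f$ for every formal coordinate. We find
$$J=(t,u_2^4)\hat R\cap R=(y+y^2+u_1^2,\ u_2^4),$$
and we may take $z=y+y^2+u_1^2$.

The second example uses F. K. Schmidt's classical discrete valuation ring to show that (2.1) cannot simply be omitted.

**II.6 EXAMPLE.** *Let $\phi\in u\,\mathbb F_p[[u]]$ be transcendental over $\mathbb F_p(u)$, and put*
$$S=\mathbb F_p[[u]]\cap\mathbb F_p(u,\phi^p),\qquad R=S[y]_{(u,y)},\qquad f=y^p-\phi^p.$$

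Here $S$ is a discrete valuation ring with completion $\mathbb F_p[[u]]$. In $\hat R$ we have $f=(y-\phi)^p$, so $\Delta(f;u)=\varnothing$. A coordinate $z\in R$ with empty polyhedron would make $f$ a unit multiple of $z^p$. This is impossible, since $\phi\notin\mathbb F_p(u,\phi^p)$ implies that $f$ is prime in $R$.

## BIBLIOGRAPHY

[BBE] BENITO A., BRAVO A., ENCINAS S., The asymptotic Samuel functions and applications to resolution of singularities techniques, arXiv:2506.14993.

[CP1] COSSART V., PILTANT O., Characteristic polyhedra of singularities without completion, *Math. Ann.* **361** (2015), 157–167. Statement numbers refer to arXiv:1203.2484.

[CP2] COSSART V., PILTANT O., Resolution of singularities of arithmetical threefolds, *J. Algebra* **529** (2019), 268–535.

[CS] COSSART V., SCHOBER B., Characteristic polyhedra of singularities without completion: part II, *Collect. Math.* **72** (2021), 351–392.

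[EGAIV] GROTHENDIECK A., DIEUDONNÉ J., Éléments de géométrie algébrique IV, seconde partie, *Publ. Math. I.H.É.S.* **24** (1965).

[EH] EPSTEIN N., HOCHSTER M., Continuous closure, axes closure, and natural closure, arXiv:1106.3462.

[H] HIRONAKA H., Characteristic polyhedra of singularities, *J. Math. Kyoto Univ.* **7** (1967), 251–293.

[HOST] HERRERA GOVANTES F. J., OLALLA ACOSTA M. A., SPIVAKOVSKY M., TEISSIER B., Extending a valuation centered in a local domain to the formal completion, arXiv:1007.4658.

[M] MATSUMURA H., *Commutative ring theory*, Cambridge Studies in Advanced Mathematics **8**, Cambridge Univ. Press (1986).

[S] SCHOBER B., An interpretation for a polyhedron of a pair as Hironaka polyhedron, arXiv:2612.33766.

[T] TEISSIER B., Valuations, deformations, and toric geometry, arXiv:math/0303200.
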